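\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Optimal power concavity for semilinear elliptic problems\\ on rotationally symmetric balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive radial solutions of the Dirichlet problem for $-\Delta u=F(u)$ on a convex, rotationally symmetric Riemannian ball, where $s^{-\gamma}F(s)$ is nonincreasing. Ishige, Salani and Takatsu proved that $u$ is $(1-\gamma)$-concave if $0\le\gamma\le1$ and the warping function is log-concave. We find the optimal exponent, range of $\gamma$ and geometric hypothesis:
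\begin{itemize}
\item If the $n$-th root of the volume function is concave and $(n-2)\gamma\le n+2$, then $u$ is at least as power concave as the Lane--Emden function in dimension $n$. Neither the exponent nor the range of $\gamma$ can be improved.
\item For every $\gamma\ge0$ we characterize the balls on which all such solutions share a power concavity. For subcritical $\gamma$ the condition is log-concavity of the volume function.
\item The best concavity exponent of the first Dirichlet eigenfunction on a ball of radius $R$ in ${\bf H}^N$ is asymptotic to $4\pi^2/((N-1)R)^2$ as $R\to\infty$.
\end{itemize}
\end{abstract}

\section{Introduction}

A positive function $u$ is called $\alpha$-concave if $u^\alpha/\alpha$ (or $\log u$, when $\alpha=0$) is concave. The property becomes stronger as $\alpha$ increases, and it is an old problem to find the largest $\alpha$ for which a solution of a boundary value problem has it. For positive solutions of $-\Delta u=\lambda u^\gamma$ with zero boundary values in ${\bf R}^N$, the following is known.
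\begin{itemize}
\item[(a)] On a bounded convex domain, $u$ is $(1-\gamma)/2$-concave if $0\le\gamma\le1$ (see \cite{BL,Ken}), and a solution with this property exists for subcritical $\gamma>1$ (see \cite{LV}). The first eigenfunction is also $\alpha$-concave for some $\alpha>0$ depending on the domain (see \cite{LT}).
\item[(b)] On a ball the exponents are better. The torsion function is concave, and Lindqvist \cite{Lin} showed that the first eigenfunction is $1/N$-concave. For $N=2$ he computed its best exponent to be about $0.9458$. See also \cite{GM}.
\end{itemize}

On a convex domain of a Riemannian manifold the first eigenfunction need not even be quasi-concave (see \cite{Shih}). Recent positive results, with the exponents in (a), concern spherical domains \cite{LW} and horoconvex domains in hyperbolic space \cite{DENW,ZZ}. The work closest to this paper is that of Ishige, Salani and Takatsu \cite{IST} on rotationally symmetric balls, where the curvature may vary and have either sign. Our purpose is to give their main theorem its optimal form.
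\medskip

We use the setting of \cite{IST}. Let $(M,g)$ be a complete smooth Riemannian manifold of dimension $N\ge2$, let $\rho$ be the distance from a point $o$, and let $B(R):=\{\rho<R\}$, where $0<R<\infty$. Our standing conditions are:
\begin{itemize}
\item[(C1)] $B(R)$ is rotationally symmetric, that is, $g=d\rho^2+\sigma(\rho)^2g_{{\bf S}^{N-1}}$ on $B(R)\setminus\{o\}$;
\item[(C2)] $B(R)$ is strongly convex, that is, any two of its points are joined by a unique minimal geodesic, and this geodesic lies in $B(R)$.
\end{itemize}
Concavity always refers to these geodesics. We study solutions $u\in C^2(B(R))\cap C(\overline B(R))$ of
\begin{equation}\tag{{\bf E}}
-\Delta u=F(u)\ \text{ in }B(R),\qquad u>0\ \text{ in }B(R),\qquad u=0\ \text{ on }\partial B(R),
\end{equation}
where $F$ belongs to
\[
\mathcal F_\gamma:=\{F\in C([0,\infty))\ :\ s^{-\gamma}F(s)\text{ is positive and nonincreasing on }(0,\infty)\}.
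\]
This class is empty for $\gamma<0$, so we always take $\gamma\ge0$. Theorem~1.1 of \cite{IST} says that a rotationally symmetric solution is strictly $(1-\gamma)$-concave if $0\le\gamma\le1$, $F\in\mathcal F_\gamma\cap C^1((0,\infty))$ and
\begin{equation}\label{eq:IST}
(\log\sigma)''\le0\quad\text{in }(0,R),
\end{equation}
with strict inequality when $\gamma\in\{0,1\}$.

Our hypotheses concern the volume of concentric balls instead. Set
\[
A:=\sigma^{N-1},\qquad V(r):=\int_0^rA(s)\,ds,\qquad T:=\frac VA,\qquad \kappa_\gamma:=\frac{\gamma-1}{2(\gamma+1)}.
\]
The function $V$ is $\kappa$-concave on $(0,R)$ if and only if $T'\ge\kappa$. Since $T'(0)=1/N$, this forces $\kappa\le1/N$. The inequality $\kappa_\gamma\le1/n$ is equivalent to $(n-2)\gamma\le n+2$.

For $0<\kappa\le1/2$ put $n:=1/\kappa$, which need not be an integer. Let $\theta$ be the Lane--Emden function,
\[
\theta''+\frac{n-1}{r}\theta'+\theta^\gamma=0,\qquad\theta(0)=1,\qquad\theta'(0)=0,
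\]
on its maximal interval of positivity $[0,r_*)$. Its best concavity exponent is
\[
\beta(\kappa,\gamma):=\inf_{0<r<r_*}\Big(1-\frac{\theta\theta''}{(\theta')^2}\Big).
\]
We also set $\beta(0,\gamma):=1-\gamma$. The main result is the following.

\begin{theorem}\label{T1}
Assume {\rm(C1)} and {\rm(C2)}. Let $\gamma\ge0$, and suppose that $V$ is $\kappa$-concave on $(0,R)$ for some $\kappa\ge\max\{0,\kappa_\gamma\}$. Let $u$ solve {\rm({\bf E})} with $F\in\mathcal F_\gamma$. If $\gamma>1$, assume also that $u$ is rotationally symmetric. Then $u$ is $\beta(\kappa,\gamma)$-concave in $B(R)$. The concavity is strict if $(\kappa,\gamma)\ne(0,0)$ or if $\log V$ is strictly concave. Moreover,
\begin{equation}\label{eq:explicit}
\beta(\kappa,\gamma)\ge1-(1-\kappa)\min\Big\{\gamma,\frac{1+\gamma}2\Big\},
\end{equation}
with equality if $\gamma=0$, $\kappa=0$ or $\kappa=\kappa_\gamma$. In the last case $\beta(\kappa,\gamma)=(1-\gamma)/4$.
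\end{theorem}

In particular, the exponent of \cite{IST} can be increased on every ball considered there, as soon as $\gamma>0$. We also obtain a comparison theorem in nonnegative curvature.

\begin{corollary}\label{C1}
Assume {\rm(C1)} and {\rm(C2)}. Let $u$ solve {\rm({\bf E})} with $F\in\mathcal F_\gamma$, and let $u$ be rotationally symmetric if $\gamma>1$.
\begin{itemize}
\item[{\rm(i)}] If \eqref{eq:IST} holds and $\gamma\le1$, then $\kappa:=\min_{[0,R]}T'$ is positive and $u$ is strictly $(1-\gamma+\kappa\gamma)$-concave.
\item[{\rm(ii)}] If the radial curvature $-\sigma''/\sigma$ is nonnegative and $(N-2)\gamma\le N+2$, then $u$ is strictly $\beta(1/N,\gamma)$-concave. Thus the first eigenfunction is at least as power concave as that of a Euclidean ball, and for $\gamma>1$ the function $u^{-(\gamma-1)/4}$ is strictly convex.
\end{itemize}
\end{corollary}

To discuss optimality, define
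\[
\alpha(u):=\sup\{\alpha\in{\bf R}:u\text{ is $\alpha$-concave in }B(R)\},\qquad
\alpha_\gamma(B(R)):=\inf\alpha(u).
\]
Here $\sup\emptyset=-\infty$, and the infimum runs over all $F\in\mathcal F_\gamma$ and all rotationally symmetric solutions $u$ of ({\bf E}). A theorem like that of \cite{IST} holds on a given ball, with some exponent, exactly when $\alpha_\gamma(B(R))>-\infty$. We decide this for every ball and every $\gamma$.

\begin{theorem}\label{T2}
Assume {\rm(C1)} and {\rm(C2)}, and let $\gamma\ge0$.
\begin{itemize}
\item[{\rm(i)}] $\alpha_\gamma(B(R))>-\infty$ if and only if $V$ is log-concave on $(0,R)$ and
\begin{equation}\label{eq:J}
J:=\int_0^R\frac{(\kappa_\gamma-T')_+}{A}\,dr<\infty.
\end{equation}
\item[{\rm(ii)}] If $\gamma\le1$, then $\alpha_\gamma(B(R))=\inf_\mu\alpha(U_\mu\circ\rho)$. Here $U_\mu$ solves
\[
(AU')'+\mu AU^\gamma=0,\qquad U(0)=1,\qquad U'(0)=0,
\]
and $\mu$ runs over the positive numbers for which $U_\mu>0$ on $[0,R)$.
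\end{itemize}
\end{theorem}

Next we show that the exponent, the range of $\gamma$ and the symmetry assumption in Theorem~\ref{T1} are sharp.

\begin{theorem}\label{T3}
Let $N\ge2$ and $\gamma\ge0$. For $0\le\kappa\le1/N$ let $\mathcal B_\kappa$ be the class of $N$-dimensional balls that satisfy {\rm(C1)} and {\rm(C2)} and have $\kappa$-concave $V$.
\begin{itemize}
\item[{\rm(i)}] We have
\[
\inf_{B(R)\in\mathcal B_\kappa}\alpha_\gamma(B(R))=
\begin{cases}\beta(\kappa,\gamma)&\text{if }\kappa_\gamma\le\kappa,\\-\infty&\text{if }\kappa_\gamma>\kappa.\end{cases}
\]
The infimum does not change if we require in addition \eqref{eq:IST} and nonpositive curvature.
\item[{\rm(ii)}] If $\gamma>1$ and $(N-2)\gamma<N+2$, then on some ball in $\mathcal B_{\kappa_\gamma}$ problem {\rm({\bf E})} with $F(s)=s^\gamma$ has a solution that is neither rotationally symmetric nor quasi-concave.
\end{itemize}
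\end{theorem}

Finally we consider the hyperbolic space ${\bf H}^N$ of curvature $-1$. For the first eigenfunction of a ball, \cite[Theorem~1.2 and Corollary~A.1]{IST} give the exponent $(N-1)/(\lambda_1\sinh^2R)$, which decays exponentially in $R$. The true order is $R^{-2}$.

\begin{theorem}\label{T4}
Let $\phi_R$ be the first Dirichlet eigenfunction of $B(R)\subset{\bf H}^N$, with eigenvalue $\lambda_1$, and set $\delta:=1-(N-1)^2/(4\lambda_1)$. Then
\[
\frac{8\delta}{N+7}\le\alpha(\phi_R)<\delta\quad\text{for all }R>0,\qquad
\lim_{R\to\infty}R^2\alpha(\phi_R)=\frac{4\pi^2}{(N-1)^2}.
\]
\end{theorem}

The proof in \cite{IST} differentiates the radial equation, which is why $(\log\sigma)''$ and $F'$ appear there. For Theorem~\ref{T1} we instead write the equation as a planar system in which the geometry enters only through $T'$, and compare its orbits with the Lane--Emden orbit. The unknowns are a Riemannian version of Milne's variables (see \cite[Chapter~IV]{Cha}). The monotonicity needed for the comparison comes from a Pohozaev function, used for pure powers on model manifolds by Berchio, Ferrero and Grillo \cite{BFG}. The same function gives the sufficiency of \eqref{eq:J} and, by shooting from the boundary towards the center, its necessity.

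\begin{remark}
\begin{itemize}
\item[(i)] Log-concavity of $V$ means that the torsion function of $B(R)$ is concave. It is strictly weaker than \eqref{eq:IST}; see the Appendix.
\item[(ii)] Since $T'(0)=1/N$, condition \eqref{eq:J} always holds if $(N-2)\gamma<N+2$ and always fails if $(N-2)\gamma>N+2$. At the critical exponent it depends on the metric near $o$. It holds in ${\bf R}^N$ and ${\bf S}^N$. In ${\bf H}^N$ we have $T'=\frac1N-\frac{N-1}{N(N+2)}r^2+O(r^4)$, so it holds for $N=3$ and fails for $N\ge4$.
\item[(iii)] For $\gamma>1$ we do not compute $\alpha_\gamma(B(R))$ on each individual ball. The parabolic problems of \cite{IST} are not treated here.
\end{itemize}
\end{remark}

Section~2 introduces the planar system. Theorem~\ref{T1} and Corollary~\ref{C1} are proved in Section~3, Theorems~\ref{T2} and~\ref{T3} in Section~4, and Theorem~\ref{T4} in Section~5. The Appendix compares the geometric conditions and constructs the extremal manifolds.

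\section{Preliminaries}

\subsection{Rotational symmetry}

Under (C1) the function $\sigma$ solves the Jacobi equation along a radial geodesic. Hence it is smooth on $[0,R]$, with $\sigma(0)=0$ and $\sigma'(0)=1$. Under (C2) we also have $\sigma'>0$ in $(0,R)$, by \cite[Lemma~A.1]{IST}. To treat $\sigma^{N-1}$ and $r^{n-1}$ together we make the following definition.

\begin{definition}
Let $n\ge2$ be real. A \emph{weight of dimension $n$} is a function $A(r)=r^{n-1}\tilde A(r)$, where $\tilde A$ is smooth and positive on $[0,R]$, such that $A'>0$ in $(0,R)$. A \emph{profile} for $F\in\mathcal F_\gamma$ is a positive function $v\in C^1([0,R))$ such that
\begin{equation}\label{eq:profile}
-A(r)v'(r)=I(r):=\int_0^rA\,F(v)\,ds.
\end{equation}
No condition is imposed at $r=R$.
\end{definition}

We define $V$, $T$ and $J$ for any weight as in Section~1. Then $T$ is smooth on $[0,R]$, $T(0)=0$, $T'(0)=1/n$ and
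\begin{equation}\label{eq:T}
T'=1-TA'/A\le1.
\end{equation}
A profile belongs to $C^2([0,R))$ and satisfies $v'(0)=0$ and $v'<0$ in $(0,R)$. For $A=\sigma^{N-1}$, the rotationally symmetric solutions of ({\bf E}) are the functions $v\circ\rho$, where $v$ is a profile with $v(R-)=0$.

\subsection{Power concavity}

For a positive $C^2$ function $v$ with $v'<0$ we put
\[
b=b[v]:=\Big(\frac v{v'}\Big)'=1-\frac{vv''}{(v')^2}.
\]
If $w=v^\alpha/\alpha$, or $w=\log v$ for $\alpha=0$, then
\begin{equation}\label{eq:w}
w'<0,\qquad w''=v^{\alpha-2}(v')^2(\alpha-b).
\end{equation}
Thus $v$ is $\alpha$-concave on an interval if and only if $b\ge\alpha$ there.

\begin{lemma}\label{L:concave}
Assume {\rm(C1)} and {\rm(C2)}, and let $v$ be a profile. Then $v\circ\rho$ is $\alpha$-concave in $B(R)$ if and only if $b\ge\alpha$ in $(0,R)$. If, in addition, $b\not\equiv\alpha$ on every interval, then the concavity is strict.
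\end{lemma}

\begin{proof}
Necessity follows by restriction to a radius. For the converse, note that ${\rm Hess}\,\rho=\sigma\sigma'g_{{\bf S}^{N-1}}$ away from $o$, that $\sigma'>0$, and that $\rho$ is a multiple of $|t-t_0|$ along a geodesic through $o$. So along any nonconstant minimal geodesic $\rho$ is convex and is constant on no interval. Its composition with the decreasing concave function $w$ is therefore concave, and it is strictly concave if $w$ is.
\end{proof}

\subsection{A planar system}

Throughout the paper $a:=(1+\gamma)/2$, so that $2\kappa_\gamma=1-1/a$. For a profile $v$ we set
\[
X:=-\frac{Tv'}v=\frac{TI}{Av},\qquad Y:=\frac{VF(v)}I,\qquad Z:=aX+Y-1,
\]
\[
\Pi:=vIZ=\frac{aTI^2}A+VvF(v)-vI.
\]
Then $X,Y>0$ in $(0,R)$, and $(X,Y,\Pi)\to(0,1,0)$ as $r\to0$.

Since $F(v)/v^\gamma$ is continuous and nondecreasing in $r$, the functions $Y$, $Z$ and $\Pi$ are continuous and locally of bounded variation. Inequalities for their derivatives are understood in the sense of measures. The product and chain rules hold for such functions.

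\begin{lemma}\label{L:system}
A profile for $F\in\mathcal F_\gamma$ satisfies, in $(0,R)$,
\begin{gather}
TX'=X(X+Y-1+2T'),\qquad TY'\ge Y(1-Y-\gamma X),\label{eq:XY}\\
b=1+\frac{Y-1+T'}X=1-a+\frac{Z+T'}X,\label{eq:b}\\
\Pi'\ge2a(T'-\kappa_\gamma)\frac{I^2}A.\label{eq:Pi}
\end{gather}
If $F(s)=\mu s^\gamma$ with $\mu\ge0$, these relations hold with equality for any positive solution $(v,I)$ of $v'=-I/A$, $I'=AF(v)$ on a subinterval of $(0,R)$.
\end{lemma}

\begin{proof}
We have $TI'=YI$, $Tv'=-Xv$, $TV'=V$ and $TA'=(1-T')A$. Logarithmic differentiation of $X$ and of $Y=(F(v)/v^\gamma)\,Vv^\gamma/I$ gives \eqref{eq:XY}. Then \eqref{eq:b} follows from $b=-(T/X)'$. Finally, \eqref{eq:Pi} is the sum of
\begin{gather*}
\Big(\frac{aTI^2}A\Big)'=a(2T'-1)\frac{I^2}A+2aTIF(v),\\
(VvF(v))'\ge AvF(v)-2aTIF(v),\qquad(-vI)'=\frac{I^2}A-AvF(v).
\end{gather*}
The only inequality used is the monotonicity of $F(v)/v^\gamma$, and the computation is local. This gives the last assertion.
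\end{proof}

We shall also use the identity
\begin{equation}\label{eq:D}
X+Y-1+2\kappa_\gamma=\frac{Z+(a-1)Y}a.
\end{equation}

\section{Proof of Theorem~\ref{T1}}

We begin with the symmetry of solutions for $\gamma\le1$. The argument is that of Brezis and Oswald \cite{BO}.

\begin{lemma}\label{L:sym}
Assume {\rm(C1)}. If $F\in\mathcal F_\gamma$ with $\gamma\le1$, then every solution of {\rm({\bf E})} is rotationally symmetric.
\end{lemma}

\begin{proof}
Let $u_1$ be a solution and $u_2$ its composition with a rotation about $o$. Testing with $(u_i-\epsilon)_+$ shows that $u_i\in H^1_0(B(R))$. Put $w_i:=u_i+\epsilon$, where $0<\epsilon<1$. We test the two equations with $(w_1^2-w_2^2)/w_1$ and $(w_2^2-w_1^2)/w_2$, respectively, and add them to get
\[
\int_{B(R)}(w_1^2+w_2^2)\Big|\nabla\log\frac{w_1}{w_2}\Big|^2
=\int_{B(R)}\Big(\frac{F(u_1)}{w_1}-\frac{F(u_2)}{w_2}\Big)(w_1^2-w_2^2).
\]
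The integrand on the right is at most $F(u_1)w_1+F(u_2)w_2$, which is uniformly bounded. Its limit as $\epsilon\to0$ is nonpositive, because $F(s)/s$ is nonincreasing. By Fatou's lemma $u_1/u_2$ is constant, and its value at $o$ is $1$.
\end{proof}

In the next two lemmas $A$ is an arbitrary weight and $v$ is a profile for some $F\in\mathcal F_\gamma$.

\begin{lemma}\label{L:mono}
Assume that $T'\ge\kappa\ge\max\{0,\kappa_\gamma\}$. Then, in $(0,R)$,
\[
Z\ge0,\qquad X+Y-1+2\max\{0,\kappa_\gamma\}>0,\qquad X'>0,\qquad Y\ge1-\gamma X,
\]
and the last inequality is strict if $\gamma>0$. Furthermore,
\begin{equation}\label{eq:lower}
b\ge1-(1-\kappa)\min\{\gamma,a\}+\frac{T'-\kappa}X,
\end{equation}
with strict inequality if $(\kappa,\gamma)\ne(0,0)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Pi} we have $\Pi\ge0$, that is, $Z\ge0$. If $\gamma>1$, the second inequality follows from \eqref{eq:D}. If $\gamma\le1$, then $T'(0)>\kappa_\gamma$, so \eqref{eq:Pi} gives $Z>0$, and $X+Y-1\ge Z>0$. In both cases $X'>0$ by \eqref{eq:XY}.

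Set $E:=Y-1+\gamma X$. By \eqref{eq:XY}, $TE'\ge-YE+\gamma TX'$. Since $TI'=YI$, this reads $(IE)'\ge\gamma IX'$. As $IE\to0$ at $r=0$, we get $E\ge0$, and $E>0$ if $\gamma>0$.

We now have $1-Y<1$ and $1-Y\le\min\{\gamma,a\}X$. A convex combination gives
\[
1-Y\le\kappa+(1-\kappa)\min\{\gamma,a\}X.
\]
This is strict if $\kappa>0$. It is also strict if $\kappa=0<\gamma$, for then $\gamma\le1$, $\min\{\gamma,a\}=\gamma$ and $E>0$. Substitution in \eqref{eq:b} yields \eqref{eq:lower}.
\end{proof}

\begin{lemma}\label{L:comp}
Assume that $\gamma>0$ and $T'\ge\kappa>\max\{0,\kappa_\gamma\}$. Then there is a continuous, strictly increasing function $\tau:(0,R)\to(0,r_*)$ such that $b[v]\ge b[\theta]\circ\tau$.
\end{lemma}

\begin{proof}
The function $\theta$ is a profile for $s^\gamma$ and the weight $r^{n-1}$, $n=1/\kappa$, for which $T=\kappa r$. Let $X_0$, $Y_0$ be its variables. By Lemma~\ref{L:mono}, $X_0'>0$ in $(0,r_*)$. Moreover $X_0\to\infty$ as $r\to r_*$. This is clear if $r_*<\infty$, since then $\theta\to0$ while $I$ increases. If $r_*=\infty$, it follows from
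\[
\kappa rX_0'/X_0=X_0+Y_0-1+2\kappa\ge2\kappa-2\max\{0,\kappa_\gamma\}>0.
\]
Hence $Y_0=\Psi(X_0)$ for a positive function $\Psi\in C^1((0,\infty))$ with $\Psi(0+)=1$. By Lemmas~\ref{L:system} and~\ref{L:mono},
\[
p(x):=-\frac{x\Psi'(x)}{\Psi(x)}=\frac{\Psi(x)-1+\gamma x}{x+\Psi(x)-1+2\kappa}>0,\qquad p(0+)=0.
\]

Now set $W:=\log Y-\log\Psi(X)$. Using \eqref{eq:XY}, $p>0$ and $T'\ge\kappa$, we obtain
\[
TW'\ge1-Y-\gamma X+p(X)(X+Y-1+2\kappa)=-\big(1-p(X)\big)\big(Y-\Psi(X)\big).
\]
The difference $Y-\Psi(X)$ equals $W$ times a positive continuous function. So $W'\ge-\omega W$, where $\omega$ is continuous in $(0,R)$ and positive near $0$. The function $W(r)\exp\int_{R/2}^r\omega$ is therefore nondecreasing. It tends to $0$ as $r\to0$, because $W\to0$ and the exponential stays bounded. Thus $Y\ge\Psi(X)$. With $\tau:=X_0^{-1}\circ X$, formula \eqref{eq:b} gives
\[
b[v]\ge1+\frac{\Psi(X)-1+\kappa}X=b[\theta]\circ\tau.
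\]
Since $X'>0$, the function $\tau$ is strictly increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{L:sym} or by assumption, $u=v\circ\rho$ for a profile $v$.

For $\kappa>0$, inequality \eqref{eq:explicit} is \eqref{eq:lower} applied to $\theta$. For $\kappa=0$ we have $\gamma\le1$, and \eqref{eq:explicit} is an equality by definition. If $\gamma=0<\kappa$, then
\[
\theta=1-\frac{r^2}{2n},\qquad b[\theta]=\frac12+\frac n{r^2},\qquad\beta(\kappa,0)=1.
\]
If $\kappa=\kappa_\gamma>0$, then $\gamma=(n+2)/(n-2)$ and
\[
\theta=\Big(1+\frac{r^2}{n(n-2)}\Big)^{-\frac{n-2}2},\qquad b[\theta]=\frac n{r^2}-\frac1{n-2},
\]
so that $\beta(\kappa,\gamma)=-1/(n-2)=(1-\gamma)/4=1-(1-\kappa)a$. This proves the three equality cases of \eqref{eq:explicit}.

In these three cases the asserted concavity follows from \eqref{eq:lower} and Lemma~\ref{L:concave}. For $\kappa=\gamma=0$ we use that $T'$ vanishes identically on no interval when $\log V$ is strictly concave.

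In all other cases Lemma~\ref{L:comp} gives $b[v]\ge b[\theta]\circ\tau\ge\beta(\kappa,\gamma)$. The function $b[\theta]$ is real analytic in $(0,r_*)$ and tends to $\infty$ at $0$ by \eqref{eq:b}, so it is constant on no interval. By Lemma~\ref{L:concave}, $u$ is strictly $\beta(\kappa,\gamma)$-concave.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
By Lemma~\ref{L:geom}, we have $\min_{[0,R]}T'>0$ in case (i) and $T'\ge1/N$ in case (ii). Apply Theorem~\ref{T1} with these values of $\kappa$, and with $\kappa=\kappa_\gamma$ for the last assertion of (ii).
\end{proof}

\section{Proofs of Theorems~\ref{T2} and~\ref{T3}}

The first lemma allows us to ignore the boundary condition when we construct examples.

\begin{lemma}\label{L:ext}
Assume {\rm(C1)} and {\rm(C2)}. Every profile $v$ for some $F\in\mathcal F_\gamma$ satisfies $b[v]\ge\alpha_\gamma(B(R))$ in $(0,R)$.
\end{lemma}

\begin{proof}
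Fix $r_0\in(0,R)$, and put
\[
f(r):=t(r-r_0)_+^2,\qquad\psi(r):=\int_0^r\frac1{A(s)}\int_0^sA(\xi)f(\xi)\,d\xi\,ds,
\]
with $t\ge0$ chosen so that $\psi(R)=v(R-)$. Then $\tilde v:=v-\psi$ decreases strictly from $v(0)$ to $0$ on $[0,R]$, and $\tilde v=v$ on $[0,r_0]$. Define a continuous function $\tilde F$ by $\tilde F(\tilde v(r)):=F(v(r))+f(r)$ for $0\le r\le R$, and by $\tilde F:=F$ on $[v(0),\infty)$. The function
\[
\frac{\tilde F(\tilde v)}{\tilde v^\gamma}=\frac{F(v)}{v^\gamma}\Big(1-\frac\psi v\Big)^{-\gamma}+\frac f{\tilde v^\gamma}
\]
is nondecreasing in $r$. Hence $\tilde F\in\mathcal F_\gamma$, and $\tilde v\circ\rho$ solves ({\bf E}) for $\tilde F$. Lemma~\ref{L:concave} gives $b[v]\ge\alpha_\gamma(B(R))$ in $(0,r_0)$. Now let $r_0\to R$.
\end{proof}

The next lemma is the main step towards the necessity of \eqref{eq:J}. It produces profiles that are close, away from the center, to the Green function plus a large constant.

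\begin{lemma}\label{L:bad}
Let $A$ be a weight of dimension $n$ with $J=\infty$, and let $\alpha\in{\bf R}$. Then there are $\mu,k>0$ and a profile $v$ for $F(s)=\min\{\mu s^\gamma,k\}\in\mathcal F_\gamma$ such that $\inf v>0$ and $b(R/2)<\alpha$.
\end{lemma}

\begin{proof}
Since $J=\infty$, we have $\kappa_\gamma\ge T'(0)=1/n$. Thus $n>2$ and $\gamma\ge(n+2)/(n-2)$. For the same reason the smooth function $\kappa_\gamma-T'$ does not vanish to infinite order at $0$. So it has a fixed sign on some interval $(0,r_0]$ with $r_0<R/2$, and this sign is positive.

\emph{Step 1.} For $K>0$ and $\mu\ge0$ we solve
\[
v'=-I/A,\qquad I'=\mu Av^\gamma,\qquad v(R)=K,\qquad I(R)=1
\]
towards the origin, and define $X,Y,Z,\Pi$ with $F(s)=\mu s^\gamma$. If $\mu=0$, then $I\equiv1$, $Y\equiv0$ and $b=1-A'v\le1-KA'$. Fix $K$ so large that $b(R/2)<\alpha$. By equality in \eqref{eq:Pi} and $J=\infty$, we have $\Pi\to\infty$ as $r\to0$. Choose $r_1\in(0,r_0)$ with $\Pi(r_1)>1$.

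By continuous dependence we can now fix $\mu>0$ so small that the solution exists on $[r_1,R]$ and satisfies
\[
I>\mu Vv^\gamma\ \text{ on }[r_1,R],\qquad\Pi(r_1)>1,\qquad b(R/2)<\alpha.
\]

\emph{Step 2.} We continue the solution to the left as long as $I>\mu Vv^\gamma$, that is, $0<Y<1$. In this range $0<I\le1$ and $v\ge K$, so the solution cannot blow up at a positive radius. We claim that $Y$ reaches the value $1$ at some $r_2\in(0,r_1)$.

Suppose not. Then $0<Y<1$ on $(0,R]$. Since $\Pi'<0$ on $(0,r_1]$, we have there
\[
1<\Pi=vIZ<avIX=aTI^2/A.
\]
Below, $r$ is small and $c$ denotes positive constants. The last inequality gives $-v'=I/A\ge(aV)^{-1/2}\ge cr^{-n/2}$. Hence $v\ge cr^{-(n-2)/2}$, and
\begin{equation}\label{eq:prod}
XY=\mu T^2v^{\gamma-1}\ge c\,r^{2-(\gamma-1)(n-2)/2}.
\end{equation}
On the other hand, $I$ is increasing, so $v(r)\ge I(r)\int_r^RA^{-1}ds\ge cI(r)r^{2-n}$. Therefore $X=TI/(Av)$ is bounded near $0$. If $\gamma>(n+2)/(n-2)$, this contradicts \eqref{eq:prod}.

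If $\gamma=(n+2)/(n-2)$, then \eqref{eq:prod} and the upper bounds for $X$ and $Y$ give $X\ge c$ and $Y\ge c$. Now $Z>0$, $a>1$ and $T'(0)=\kappa_\gamma$. So \eqref{eq:XY} and \eqref{eq:D} yield
\[
\frac{TX'}X=\frac{Z+(a-1)Y}a+2(T'-\kappa_\gamma)\ge c
\]
near $0$. This forces $X\to0$ as $r\to0$, again a contradiction. The claim follows.

\emph{Step 3.} Put $k:=\mu v(r_2)^\gamma$, so that $I(r_2)=kV(r_2)$. Extend $(v,I)$ continuously from $[r_2,R]$ to $[0,R]$ by $I=kV$ and $v'=-kT$. Then $v$ is a profile for $\min\{\mu s^\gamma,k\}$ with the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(i) Assume that $T'\ge0$ and $J<\infty$, and let $v$ be a profile for $F\in\mathcal F_\gamma$. Since $I$ is increasing, \eqref{eq:Pi} gives $\Pi\ge-2aJI^2$. By \eqref{eq:b},
\[
b\ge1-a+\frac ZX=1-a+\frac{A\Pi}{TI^2}\ge1-a-2aJ\sup_{(0,R)}\frac AT.
\]
The supremum is finite because $A/T\sim Nr^{N-2}$ at $0$. Hence $\alpha_\gamma(B(R))>-\infty$.

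Conversely, assume that $\alpha_\gamma(B(R))>-\infty$. For large $K$ the function $v=K-\int_0^rT\,ds$ is a profile for $F\equiv1\in\mathcal F_\gamma$, and $b=1+vT'/T^2$. Letting $K\to\infty$ in Lemma~\ref{L:ext} shows that $T'\ge0$. Lemmas~\ref{L:ext} and~\ref{L:bad} show that $J<\infty$.

(ii) Lemma~\ref{L:ext} gives $\alpha_\gamma(B(R))\le\inf_\mu\alpha(U_\mu\circ\rho)$. For the reverse inequality, fix a profile $v$ for $F\in\mathcal F_\gamma$ and $r_0\in(0,R)$. It suffices to find $\mu$ such that $U_\mu>0$ on $[0,R)$ and $b[v](r_0)\ge b[U_\mu](r_0)$.

Put $P:=-v'/v$ and $Q:=F(v)/v$. Then
\begin{equation}\label{eq:PQ}
bP^2=P'=Q-\frac{A'}AP+P^2,\qquad(\log Q)'\ge(1-\gamma)P.
\end{equation}
The corresponding functions $P_\mu$, $Q_\mu$ for $U_\mu$ satisfy \eqref{eq:PQ} with equality.

Let $(0,\mu_1)$ be the maximal interval of values of $\mu$ for which $U_\mu>0$ on $[0,r_0]$. On this interval $P_\mu(r_0)$ is continuous, and it tends to $0$ as $\mu\to0$. It tends to $\infty$ as $\mu\to\mu_1$. Indeed, $P_\mu\ge\mu T$, and if $\mu_1<\infty$, then $U_\mu(r_0)\to0$ while $-U_\mu'(r_0)$ stays away from $0$. So we can choose $\mu$ with $P_\mu(r_0)=P(r_0)$. Wherever $U_\mu>0$, the functions $y:=P-P_\mu$ and $z:=\log(Q/Q_\mu)$ satisfy
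\begin{equation}\label{eq:coop}
y'=c_1z+c_2y,\qquad z'\ge(1-\gamma)y,\qquad y(r_0)=0,
\end{equation}
where $c_1,c_2$ are continuous for $r>0$ and $c_1>0$.

Suppose that $z(r_0)<0$. On any interval $(r_1,r_0)$ where $z<0$, \eqref{eq:coop} gives first $y>0$ and then $z\le z(r_0)$. By continuation both inequalities hold on $(0,r_0)$. But then $y(r)/r\to(Q(0)-Q_\mu(0))/N<0$ as $r\to0$, which contradicts $y>0$. Hence $z(r_0)\ge0$, and \eqref{eq:PQ} gives $b[v](r_0)\ge b[U_\mu](r_0)$.

Finally, the system \eqref{eq:coop} is cooperative, so $y,z\ge0$ to the right of $r_0$ as long as $U_\mu>0$. There $U_\mu/v$ is nondecreasing. Therefore $U_\mu>0$ on $[0,R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We use the balls $B(R)$ in the manifolds $M_\kappa$ of Lemma~\ref{L:model}.

(i) The lower bound is Theorem~\ref{T1}. For the upper bound, put
\[
\bar\alpha:=\limsup_{R\to\infty}\alpha_\gamma(B(R)),\qquad B(R)\subset M_\kappa.
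\]

Let first $\kappa=1/n>0$. Let $F\in\mathcal F_\gamma$ be locally Lipschitz in $(0,\infty)$, and let $v$ be a profile for $F$ and the weight $r^{n-1}$ on some interval $[0,R_0)$, with $\inf v>0$. We claim that
\begin{equation}\label{eq:limit}
\bar\alpha\le\inf_{(0,R_0)}b[v].
\end{equation}
With $A$ the weight of $M_\kappa$ and $L>0$, consider
\[
v_L(r)=v(0)-\int_0^r\!\!\int_0^s\frac{A(Lt)}{A(Ls)}F(v_L(t))\,dt\,ds.
\]
The kernel takes values in $[0,1]$ and tends pointwise to $(t/s)^{n-1}$ as $L\to\infty$. By Gronwall's inequality, for large $L$ the solution $v_L$ exists and is positive on $[0,R_0)$, and $v_L\to v$ uniformly. The function $v_L(\cdot/L)$ is a profile on $B(LR_0)$ for $L^{-2}F$. If $\alpha<\bar\alpha$, Lemma~\ref{L:ext} shows that $v_L$ is $\alpha$-concave along a sequence $L\to\infty$. Then so is $v$, and \eqref{eq:limit} follows.

If $\kappa_\gamma\le\kappa$, we take $v=\theta$ and let $R_0\to r_*$ to get $\bar\alpha\le\beta(\kappa,\gamma)$. If $\kappa_\gamma>\kappa$, then $J=\infty$ for the weight $r^{n-1}$, and Lemma~\ref{L:bad} gives $\bar\alpha=-\infty$. This also settles the case $\kappa=0<\kappa_\gamma$, since $\mathcal B_{\kappa'}\subset\mathcal B_0$ for $0<\kappa'<\min\{\kappa_\gamma,1/N\}$.

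It remains to treat $\kappa=0$ and $\gamma\le1$. Here $M_0={\bf H}^N$, $A=\sinh^{N-1}$ and $T\le1$. Let $v_R(r):=U_\mu(Rr)$ with $\mu=1/(2R)$. Then $|v_R'|\le1/2$, so $v_R\ge1/2$ on $[0,1]$, and
\[
-v_R'(r)=\frac12\int_0^{Rr}\frac{A(Rr-t)}{A(Rr)}\,v_R\Big(r-\frac tR\Big)^\gamma dt.
\]
The kernel is bounded by $e^{-(N-1)t}$ and converges to it as $R\to\infty$. If $\alpha<\bar\alpha$, then along a sequence the functions $v_R$ are $\alpha$-concave and converge uniformly. Their limit satisfies $v'=-v^\gamma/(2(N-1))$, so $b[v]\equiv1-\gamma$. Hence $\bar\alpha\le1-\gamma=\beta(0,\gamma)$.

(ii) We compare energies, as in the symmetry breaking for the H\'enon equation \cite{SSW}. Take $\kappa=\kappa_\gamma\in(0,1/N)$, so that $n=1/\kappa=2(\gamma+1)/(\gamma-1)>N$. Let $\iota$ be the reflection of $M_\kappa$ through $o$, and put
\[
S(R):=\inf\big\{\|\nabla u\|_2^2\,/\,\|u\|_{\gamma+1}^2\ :\ 0\ne u\in H^1_0(B(R)),\ u\circ\iota=u\big\}.
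\]
As $\gamma$ is subcritical, the infimum is attained by a nonnegative function. By symmetric criticality, elliptic regularity and the maximum principle, a multiple $u$ of this function solves ({\bf E}) with $F(s)=s^\gamma$. It satisfies $\int u^{\gamma+1}=S(R)^{n/2}$.

For $R\ge1$, the function $\sigma$ is comparable on $[R/2,R]$ to $\sigma(R)$, and $\sigma(R)\ge R$. So the product of $(R/2,R)$ with a cap of radius $R/\sigma(R)$ in ${\bf S}^{N-1}$ is bi-Lipschitz, uniformly in $R$, to a Euclidean cylinder of radius and height $R$. A bump function on this set, together with its reflection, shows that
\begin{equation}\label{eq:S}
S(R)\le CR^{N-2-2N/(\gamma+1)}\to0\quad\text{as }R\to\infty.
\end{equation}

Suppose that $u$ attains its maximum $k$ at $o$. The spherical mean $\bar u$ of $u$ satisfies $-\bar u'\le k^\gamma T\le k^\gamma r$. So $\bar u\ge k/2$ for $r\le\ell:=k^{-(\gamma-1)/2}$, and in particular $\ell<R$. Since $n>N$, Lemma~\ref{L:model} gives $V(r)\ge cr^n$ for all $r>0$. By Jensen's inequality,
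\[
S(R)^{n/2}=\int_{B(R)}u^{\gamma+1}\ge c'k^{\gamma+1}\ell^n=c',
\]
with $c'>0$ independent of $R$. For large $R$ this contradicts \eqref{eq:S}. Hence there is a point $x$ with $u(x)=u(\iota x)>u(o)$. As $o$ is the midpoint of $x$ and $\iota x$, the function $u$ is not quasi-concave. It is not rotationally symmetric, because profiles are decreasing.
\end{proof}

\section{Proof of Theorem~\ref{T4}}

Write $\phi_R=v\circ\rho$, and set $q:=-v/v'$ and $m:=A'/A=(N-1)\coth r$. The equation for $v$ gives
\begin{equation}\label{eq:q}
b=-q'=\lambda_1q^2-mq+1.
\end{equation}
By Corollary~\ref{C1} and Lemma~\ref{L:concave}, $\alpha:=\alpha(\phi_R)=\inf b$ is positive. The function $q$ decreases from $\infty$ to $0$. Moreover $b\to\infty$ as $r\to0$, by \eqref{eq:b}, and $b\to1$ as $r\to R$. At the point where $q=(N-1)/(2\lambda_1)$ we have $b<\delta<1$, because $m>N-1$. Thus $\alpha<\delta$, and the infimum of $b$ is attained at some $r\in(0,R)$.

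At this point put
\[
x:=mq,\qquad k:=-\frac{m'}{m^2}=\frac1{(N-1)\cosh^2r}.
\]
Then $0=qb'=-2\alpha\lambda_1q^2+kx^2+\alpha x$, and \eqref{eq:q} gives $\lambda_1q^2=x-1+\alpha$. Therefore
\begin{equation}\label{eq:quad}
kx^2-\alpha x+2\alpha(1-\alpha)=0,\qquad\frac{\lambda_1}{m^2}x^2-x+1-\alpha=0.
\end{equation}
Both quadratic equations have a real root, so their discriminants are nonnegative. For the first this means $8k(1-\alpha)\le\alpha$. For the second it means $(1-\alpha)\tanh^2r\le1-\delta$. Together they give
\begin{equation}\label{eq:gap}
0<\delta-\alpha\le(N-1)k(1-\alpha)\le\frac{N-1}8\,\alpha,
\end{equation}
and hence $\alpha\ge8\delta/(N+7)$.

Now let $R\to\infty$. It is known that
\[
\lambda_1=\frac{(N-1)^2}4+\frac{\pi^2}{R^2}+o(R^{-2})
\]
(see \cite{Savo}). So $R^2\delta\to4\pi^2/(N-1)^2$. In particular $\alpha\to0$, and $k\to0$ by \eqref{eq:gap}. Thus $m\to N-1$ and $\lambda_1/m^2\to1/4$, and the second equation in \eqref{eq:quad} gives $x\to2$. The first one then gives $k/\alpha=(x-2+2\alpha)/x^2\to0$. By \eqref{eq:gap}, $\delta/\alpha\to1$, which completes the proof. \qed

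\appendix
\section{Appendix}

We first relate the concavity of $V$ to conditions on $\sigma$. The first assertion below is a one-dimensional case of the Borell--Brascamp--Lieb inequality (cf.\ \cite{BL}).

\begin{lemma}\label{L:geom}
Assume {\rm(C1)} and {\rm(C2)}, and let $0\le\kappa\le1/N$. If
\[
\Big(\frac\sigma{\sigma'}\Big)'\ge\frac{(N-1)\kappa}{1-\kappa}\quad\text{in }(0,R),
\]
then $T'\ge\kappa$. In particular, $\sigma''\le0$ implies $T'\ge1/N$. Furthermore, \eqref{eq:IST} implies $T'>0$ on $[0,R]$.
\end{lemma}

\begin{proof}
Let $h:=A/A'=\sigma/((N-1)\sigma')$. Then $(Ah)'=A(1+h')$, and \eqref{eq:T} gives
\[
\frac1{1-T'}=\frac{Ah}V=1+\frac1V\int_0^rAh'\,ds\quad\text{in }(0,R).
\]
If $h'\ge\kappa/(1-\kappa)$, it follows that $T'\ge\kappa$. If $\sigma''\le0$, then $(\sigma/\sigma')'\ge1$, which is the case $\kappa=1/N$. Under \eqref{eq:IST} we have $h'\ge0$ and $h'(0)>0$. The last term above is then bounded below by a positive constant, and so is $T'$.
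\end{proof}

Log-concavity of $V$ does not imply \eqref{eq:IST}. For example, let $R=2$ and let $\sigma$ be a convex smoothing of $r+\epsilon(r-1)_+$ in a very short interval around $r=1$. The curvature is nonpositive and (C2) holds. By \eqref{eq:T}, $T'$ is close to $1/N$ for small $\epsilon$, while $(\log\sigma)''>0$ somewhere near $r=1$.

We end with the manifolds used in the proof of Theorem~\ref{T3}.

\begin{lemma}\label{L:model}
For each $\kappa\in[0,1/N]$ there is an $N$-dimensional rotationally symmetric Cartan--Hadamard manifold $M_\kappa$ in which every ball $B(R)$ satisfies {\rm(C1)}, {\rm(C2)}, $(\log\sigma)''<0$ and $T'\ge\kappa$. We have $M_0={\bf H}^N$ and $M_{1/N}={\bf R}^N$. If $\kappa=1/n>0$, then $A(r)/r^{n-1}$ has a finite positive limit as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $\epsilon:=(N-1)\kappa/(1-\kappa)\in[0,1]$, and define
\[
\eta(r):=\epsilon r+(1-\epsilon)\tanh r,\qquad
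\sigma(r):=r\exp\int_0^r\Big(\frac1{\eta(s)}-\frac1s\Big)ds.
\]
The function $\sigma$ is smooth and odd, with $\sigma'(0)=1$. So it defines a complete smooth metric on ${\bf R}^N$, which is hyperbolic for $\epsilon=0$ and flat for $\epsilon=1$.

We have $\sigma/\sigma'=\eta$, $\eta'>0$ and $\epsilon\le\eta'\le1$. Hence $(\log\sigma)''<0$, $\sigma''\ge0$ and $\sigma'\ge1$. The radial and tangential curvatures $-\sigma''/\sigma$ and $(1-(\sigma')^2)/\sigma^2$ are nonpositive, so all balls are strongly convex. Lemma~\ref{L:geom} gives $T'\ge\kappa$. Finally, for $\kappa>0$,
\[
\frac{A'}A=\frac{N-1}\eta=\frac{n-1}r+O(r^{-2})\quad\text{as }r\to\infty,
\]
and integration yields the last assertion.
\end{proof}

\end{document}
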